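\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A sharp symmetry threshold for H\'enon type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of
\[-\Delta u=|x|^\alpha F(u),\qquad \alpha>0,\quad N\ge3,\]
in a ball or in $\R^N$, which are invariant under a closed group $G\subset O(N)$. Let $j$ be the least dimension of an orbit of $G$ in the unit sphere. We prove that all these solutions are radial for small $\alpha$, whatever $F$ is, if and only if $j\ge1$. For three families of groups, which cover $O(h)\times O(N-h)$, the exact threshold is $\alpha=2j/(N-2-j)$. We also find all the $O(h)\times O(N-h)$-invariant entire solutions at the first bifurcation value $\alpha=2$. An unbounded branch lives at this value if $h=N/2$, and otherwise every solution is radial.

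{\bf Keywords:} H\'enon equation, radial symmetry, bifurcation, group actions.

{\bf AMS Subject Classifications:} 35B06, 35B32, 35J61.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha F(u)&\hbox{in }B_R\subset\R^N,\\
u>0&\hbox{in }B_R,\\
u=0&\hbox{on }\partial B_R,
\end{array}\right.
\end{equation}
where $N\ge3$, $\alpha>0$, $0<R\le\infty$, and $F$ is locally Lipschitz on $[0,\infty)$. Solutions belong to $C^2(B_R)\cap C(\overline B_R)$. When $R=\infty$ the boundary condition means that $u\to0$ at infinity. In this case we also require that, for some $C,\e>0$ and all large $|x|$,
\begin{equation}\label{H}
F(b)-F(a)\le C|x|^{-2-\alpha-\e}(b-a)\qquad\hbox{if }0\le a\le b\le u(x).
\end{equation}
This is automatic when
\begin{equation}\label{F0}
F\in C^1[0,\infty),\qquad F(0)=0,\qquad F'(0)<0.
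\end{equation}

For $\alpha=0$ the method of moving planes gives radial symmetry \cite{GNN,LN}. For $\alpha>0$ the weight has the wrong monotonicity, and symmetry can break, as Smets, Su and Willem \cite{SSW} discovered for $F(u)=u^p$. Nonradial solutions are usually sought among functions with a partial symmetry, most often $O(h)\times O(N-h)$; see \cite{BS,CM}. For the critical H\'enon equation in $\R^N$, Gladiali, Grossi and Neves \cite{GGN} found bifurcation at each even $\alpha$. Le \cite{Le} has recently obtained nonradial solutions of that equation for all $\alpha>2$, after local results of Jiang and Xiong which are described in his paper. He also proves symmetry near $\alpha=0$ under an a priori bound.

Put
\begin{equation}\label{tk}
\beta=1+\frac\alpha2,\qquad t=t(x)=\frac{|x|^\beta}\beta,\qquad k=1+\frac{N-2}\beta .
\end{equation}
The radial entire solutions are the functions $V(t)$, where $V>0$ solves
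\begin{equation}\label{ODE}
-V''-\frac kt\,V'=F(V),\qquad V'(0)=0,\qquad V(\infty)=0.
\end{equation}
Amadori and Gladiali \cite{AG} assumed \eqref{F0} and that $V$ is nondegenerate with Morse index one. They proved that the radial solution degenerates exactly at $\alpha=2(\ell-1)$, along the spherical harmonics of degree $\ell$. They also proved that continua of $O(N-1)$-invariant or $O(h)\times O(N-h)$-invariant solutions bifurcate from these points. Their theorem does not say where the continua go. They conjectured that some of them stay at a fixed $\alpha$ and are unbounded.

Here we ask for which $\alpha$ a given symmetry class contains nonradial solutions at all, close to the radial ones or not. Let $G$ be a closed subgroup of $O(N)$ which is not transitive on $S^{N-1}$, and set
\begin{equation}\label{astar}
j=\min_{x\ne0}\dim Gx,\qquad \alpha^*=\frac{2j}{N-2-j}.
\end{equation}
Such a group has invariant harmonic polynomials of positive degree. Our first statement compares $\alpha^*$ with the corresponding bifurcation values.

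\begin{proposition}\label{p:bern}
Let $P\ne0$ be a $G$-invariant harmonic polynomial, homogeneous of degree $\ell\ge1$, with $\max_{S^{N-1}}|P|=1$. Then $j\le N-3$ and $2(\ell-1)\ge\alpha^*$. If equality holds, then $|\nabla P|=\ell|x|^{\ell-1}$. In this case, if \eqref{F0} holds and $V>0$ solves \eqref{ODE} at $\alpha=\alpha^*$, the functions
\begin{equation}\label{vert}
u_\tau(x)=V\Big(\frac1\ell\sqrt{|x|^{2\ell}-2\tau P(x)+\tau^2}\Big),\qquad\tau\in\R,
\end{equation}
solve \eqref{P} in $\R^N$ at $\alpha=\alpha^*$.
\end{proposition}

We say that $G$ is \emph{rigid at $\alpha$} if, for every $F$ and every $R\in(0,\infty]$, all the $G$-invariant solutions of \eqref{P} are radial. No condition on the growth or sign of $F$, or on the energy or Morse index of $u$, is involved.

If $j\ge1$, fix an invariant scalar product on the Lie algebra $\lie\subset\mathfrak{so}(N)$ of $G$. Scale it so that the largest operator norm of a unit vector of $\lie$ is $1$. Let $\{\xi_a\}$ be an orthonormal basis, and let $c_G$ be the least eigenvalue of $-\sum_a\xi_a^2$. Then $c_G>0$. If the identity component of $G$ acts irreducibly, this operator is scalar and $c_G\ge1$.

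\begin{theorem}\label{t:all}
Let $G\subset O(N)$ be closed and not transitive on $S^{N-1}$.
\begin{enumerate}[(i)]
\item If $j\ge1$, then $G$ is rigid at every $\alpha\in\big(0,\frac{2c_G}{N-2}\big]$.
\item If $\alpha>\alpha^*$, then $G$ is not rigid at $\alpha$. Indeed, for $F(u)=u^p-u$ with $1<p<\frac{N+2}{N-2}$, problem \eqref{P} has a nonradial $G$-invariant solution in every large ball.
\end{enumerate}
In particular $G$ is rigid for small $\alpha>0$ if and only if it has no finite orbit in $S^{N-1}$.
\end{theorem}

We determine the exact threshold for the following groups.
\begin{enumerate}[(A)]
\item $SO(h_1)\times\dots\times SO(h_r)$, with $r\ge2$, $2\le h_1\le\dots\le h_r$ and $N=\sum h_i$. Here $j=h_1-1$.
\item $SO(h)$ acting by left multiplication on $h\times m$ matrices, with $h\ge2$, $m\ge3$ and $N=hm$. Here $j=h-1$.
\item Any connected group with $j\ge1$ whose principal orbits in $S^{N-1}$ are hypersurfaces.
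\end{enumerate}
In case (C) the principal orbits are isoparametric. By M\"unzner's theorem \cite{Mu,CR} they have $g\in\{2,3,4,6\}$ distinct principal curvatures, with alternating multiplicities $m_1\le m_2$. Moreover $N-2=g(m_1+m_2)/2$ and $j=N-2-m_2$, so that
\[\alpha^*=g\Big(1+\frac{m_1}{m_2}\Big)-2.\]
The invariant polynomials are generated by $|x|^2$ and by the Cartan--M\"unzner polynomial $P$, which has degree $g$. We call $G$ \emph{balanced} if it is of type (C) with $m_1=m_2$, which means that $P$ is harmonic. The group $SO(h)\times SO(N-h)$, $2\le h\le N/2$, is of both types (A) and (C). It has $g=2$, $m_1=h-1$ and $m_2=N-h-1$.

The main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $\alpha>0$.
\begin{enumerate}[(i)]
\item If $G$ is not balanced, it is rigid at $\alpha$ if and only if $\alpha\le\alpha^*$. If $G$ is balanced, it is rigid at $\alpha$ if and only if $\alpha<\alpha^*$.
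\item Suppose that $G$ is not balanced and that \eqref{F0} holds. Assume that $-\Delta U=F(U)$ has a positive radial solution in $\R^{N-j}$ which vanishes at infinity, and that the bounded kernel of $\Delta+F'(U)$ is spanned by the derivatives $\partial_iU$. Then, for some $\delta>0$ and every $\alpha\in(\alpha^*,\alpha^*+\delta)$, problem \eqref{P} has a nonradial $G$-invariant solution in $\R^N$.
\end{enumerate}
\end{theorem}

Since $k+1=N-j$ at $\alpha=\alpha^*$, the assumption in (ii) amounts to the nondegeneracy assumption of \cite{AG} at that value. The solutions in (ii) have their peak near a large orbit of dimension $j$. Thus, for an unbalanced group, the threshold is not one of the bifurcation values of \cite{AG}: the first nonradial solutions come from infinity.

For type (C) the first bifurcation value is $2(g-1)$. There we can list all the solutions.

\begin{theorem}\label{t:first}
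Let $G$ be of type {\rm(C)}, let $R=\infty$ and $\alpha=2(g-1)$, and assume \eqref{F0}.
\begin{enumerate}[(i)]
\item If $m_1\ne m_2$, every $G$-invariant solution of \eqref{P} is radial.
\item If $m_1=m_2$, the $G$-invariant solutions of \eqref{P} are exactly the functions \eqref{vert}, where $\ell=g$, $\tau\in\R$ and $V$ is a positive solution of \eqref{ODE}.
\end{enumerate}
\end{theorem}

The curve $\tau\mapsto u_\tau$ passes through the radial solution. It is unbounded in the norm used in \cite{AG}, which controls $\sup e^{|x|}|u|$. Hence the conjecture of \cite{AG} holds at $\alpha=2$ for the group $O(h)\times O(N-h)$ precisely when $h=N/2$. The other balanced groups give unbounded branches at $\alpha=4$ for $N=5,8,14,26$, at $\alpha=6$ for $N=6,10$, and at $\alpha=10$ for $N=8,14$. For $g=2$, part (ii) rests on the reduction of Pacella and Srikanth \cite{PS}, and \eqref{vert} is the analogue of the explicit family in \cite{GGN}.

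The rigidity proof has two ingredients. First, $|x|^{-\alpha}\Delta$ is the Laplacian of a weighted cone whose Bakry--\'Emery curvature is negative, but passing to the quotient by $G$ adds a positive term. The behaviour of this curvature under quotients was studied by Lott \cite{Lo}. For our three families the sum is nonnegative up to $\alpha^*$. Second, the quotient has no reflections in general, so we run the moving plane method on pairs of points. This uses the mirror coupling of Kendall and Cranston \cite{Ke,Cr}, in the analytic form of Andrews and Clutterbuck \cite{AC}, and the narrow domain idea of \cite{BN}. Earlier symmetry results on cones concern sectors \cite{BP}, a class of nonnegative nonlinearities \cite{DPV}, or the critical power \cite{DEL}.

We do not know whether $\alpha^*$ is the threshold for every group $G$. We also do not describe the continua which start from the higher bifurcation values.

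Section \ref{s2} gives some examples. In Section \ref{s3} we prove Proposition \ref{p:bern} and compute the curvature of the quotient. Rigidity is proved in Section \ref{s4}, and the remaining statements in Section \ref{s5}. A linear estimate is left to the Appendix.

\section{Some applications}\label{s2}

We write $p_\alpha=\frac{N+2+2\alpha}{N-2}$.

\subsection{The case $F(u)=u^p-u$}
By Kwong's theorem \cite{Kw}, problem \eqref{ODE} has at most one positive solution. It exists and is nondegenerate when $1<p<p_\alpha$. Take $G=O(h)\times O(N-h)$ with $2\le h<N/2$, so that
\[\alpha^*=\frac{2(h-1)}{N-h-1}<2,\]
and let $1<p<p_{\alpha^*}$. This range includes supercritical exponents. The number of $G$-invariant entire solutions is at most one for $0<\alpha\le\alpha^*$. It is at least two for $\alpha$ slightly larger than $\alpha^*$, and it is exactly one at $\alpha=2$. So the continuum of \cite{AG} never enters the region $\alpha\le\alpha^*$, and it meets $\alpha=2$ only at its bifurcation point.

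\subsection{The case $F(u)=u^p$}
In a ball, the H\'enon problem has a unique positive radial solution for $1<p<p_\alpha$; see \cite{Ni} for existence, while uniqueness follows by scaling. Whenever $G$ is rigid at $\alpha$, this is the only positive $G$-invariant solution, for all these $p$.

In $\R^N$, take $p=p_\alpha$. Solutions with $u=O(|x|^{2-N})$ satisfy \eqref{H}. If they are $G$-invariant and $G$ is rigid at $\alpha$, they are dilations of a multiple of $(1+|x|^{2+\alpha})^{-(N-2)/(2+\alpha)}$. For even $N$ and $G=O(N/2)\times O(N/2)$ this covers the whole interval $0<\alpha<2$.

\subsection{Other groups}
For $h=2$, type (B) is the action of $e^{i\theta}$ on $\mathbb C^{N/2}$. So for even $N\ge6$ a single circle symmetry forces radial symmetry exactly when $\alpha\le2/(N-3)$. For $SO(3)$ acting on traceless symmetric matrices we have $N=5$ and $\alpha^*=4$. For the adjoint action of $G_2$ we have $N=14$ and $\alpha^*=10$.

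\section{Invariant solutions}\label{s3}

\begin{proof}[Proof of Proposition \ref{p:bern}]
Changing sign if necessary, assume $P(x_0)=1$ at a point $x_0\in S^{N-1}$. On each great circle, $P$ is a trigonometric polynomial of degree at most $\ell$, bounded by $1$. The inequalities of Bernstein and Szeg\H{o} \cite[Chapter 4]{DL} give $(P')^2\le\ell^2(1-P^2)$ and $|P''|\le\ell^2$. Moreover $|P''|=\ell^2$ at some point only if $P=\cos(\ell\theta+c)$.

The spherical Hessian of $P$ at $x_0$ vanishes along $Gx_0$, and its trace is $-\ell(\ell+N-2)$. Therefore
\[\ell(\ell+N-2)\le\ell^2(N-1-j).\]
This says that $N-2-j\ge(N-2)/\ell>0$, that is $j\le N-3$ and $2(\ell-1)\ge\alpha^*$.

If equality holds, then $P=\cos\ell\theta$ on every great circle which leaves $Gx_0$ orthogonally. These circles cover the sphere. Hence the tangential gradient of $P$ has squared length $\ell^2(1-P^2)$ everywhere, and $|\nabla P|=\ell|x|^{\ell-1}$.

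Let $\alpha=2(\ell-1)$ and $\sigma=\ell^{-2}(|x|^{2\ell}-2\tau P+\tau^2)\ge0$. A direct computation gives
\[|\nabla\sigma|^2=4|x|^\alpha\sigma,\qquad\Delta\sigma=2(k+1)|x|^\alpha.\]
Write $V(t)=W(t^2)$. Integrating \eqref{ODE} gives $W'(\sigma)=-\frac12\int_0^1r^kF(W(r^2\sigma))\,dr$, so $W\in C^2[0,\infty)$. Also $4\sigma W''+2(k+1)W'=-F(W)$. Thus $u_\tau=W(\sigma)$ solves \eqref{P}.
\end{proof}

In the rest of this section and in the next one, $G$ is connected, $j\ge1$, and we allow any $\alpha>-2$. We recall some facts on group actions. The union $\Omega$ of the principal orbits is an open dense cone. Its complement $Z$ is a finite union of submanifolds of codimension at least two; this uses that $G$ is connected and $\R^N$ is simply connected \cite[Section IV.3]{Br}. Hence $Z$ has zero Newtonian capacity. The quotient $\Sigma=(\Omega\cap S^{N-1})/G$ is a Riemannian manifold. By Kleiner's lemma \cite[Chapter 3]{AB}, any two of its points are joined inside $\Sigma$ by a minimizing geodesic, whose length is
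\[\omega(x,y)=\min_{\gamma\in G}\angle(x,\gamma y).\]
The mean of $\gamma y$ over $G$ is a fixed vector, so it is zero. It follows that
\begin{equation}\label{diam}
\omega(x,y)\le\pi/2 .
\end{equation}

Endow $\R^N\setminus\{0\}$ with the metric $\bar g=|x|^\alpha dx^2=dt^2+\beta^2t^2g_{S^{N-1}}$. Then
\begin{equation}\label{L}
L:=|x|^{-\alpha}\Delta=\partial_t^2+\frac kt\,\partial_t+\frac1{\beta^2t^2}\Delta_{S^{N-1}}=\Delta_{\bar g}+\bar g(\nabla f,\nabla\,\cdot\,),
\end{equation}
where
\[f=-\mu\log t,\qquad \mu=(N-2)\Big(1-\frac1\beta\Big).\]
Notice that
\begin{equation}\label{equiv}
\alpha\le\alpha^*\iff\mu\le j\iff\beta\le\frac{N-2}{N-2-j}.
\end{equation}
The quotient $M=\Omega/G$ is the cone $(0,\infty)\times\Sigma$, with metric $dt^2+\beta^2t^2g_\Sigma$. On invariant functions $L$ acts as $\Delta_M+\nabla f_M\cdot\nabla$, where $f_M=f+\log\operatorname{vol}_{\bar g}(Gx)$.

For $|x|=1$ and $v\in\R^N$ write $v=v_rx+v^\perp$ with $v^\perp\perp x$. We call $(x,v,A)$ \emph{admissible} if $x\in\Omega$, $|x|=1$, $v\perp\lie x$, and $A$ is a symmetric matrix such that
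\[A\xi x=\xi v\qquad\hbox{for all }\xi\in\lie.\]
We denote by $|A|$ the Hilbert--Schmidt norm.

\begin{lemma}\label{l:curv}
Suppose that every admissible triple satisfies
\begin{equation}\label{CD}
|A|^2\ge\mu\big(v_r^2+\beta|v^\perp|^2\big).
\end{equation}
Then $\Ric_M-\nabla^2f_M\ge0$ on $M$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider $|x|=1$. There $\bar g$ is the Euclidean product and $t=1/\beta$. For $z\in\R^N$, the formulas for a cone give
\[\Ric_{\bar g}(z,z)=(N-2)(1-\beta^2)|z^\perp|^2,\qquad -\nabla^2f(z,z)=\mu\beta^2\big(|z^\perp|^2-z_r^2\big).\]
Since $(N-2)(\beta^2-1)=\mu\beta(\beta+1)$, their sum is $-\mu(\beta^2z_r^2+\beta|z^\perp|^2)$.

Let $z\perp\lie x$. Choose an invariant function $\phi$ near $Gx$ such that $\nabla\phi(x)=z$ and the Hessian of $\phi$ in $M$ vanishes at that point. Its Hessian for $\bar g$ at $x$ is
\[A=D^2\phi-(\beta-1)(x\otimes z+z\otimes x-z_rI).\]
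Differentiating $\nabla\phi(e^{\tau\xi}x)=e^{\tau\xi}\nabla\phi(x)$ gives $D^2\phi\,\xi x=\xi z$. Since $\xi x$ is orthogonal to $x$ and $z$, we get $A\xi x=\xi v$ with $v=\beta z_rx+z^\perp$. So $(x,v,A)$ is admissible.

The quantity $\frac12L|\nabla\phi|^2-\nabla\phi\cdot\nabla L\phi$ is the same in $(\Omega,\bar g)$ and in $M$. Computing it by the weighted Bochner formula in both spaces, we obtain
\[(\Ric_M-\nabla^2f_M)(z,z)=|A|^2-\mu\big(v_r^2+\beta|v^\perp|^2\big)\ge0.\qedhere\]
\end{proof}

\begin{lemma}\label{l:alg}
Let $(x,v,A)$ be admissible.
\begin{enumerate}[(i)]
\item For every $G$ we have $c_G\le j$ and $|A|^2\ge c_G|v|^2$.
\item For type {\rm(A)}, $|A|^2\ge j\,(v_r^2+2|v^\perp|^2)$.
\item For type {\rm(B)}, $|A|^2\ge j\,(v_r^2+\frac32|v^\perp|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any unit vector $x$ let $K=\sum_a\xi_ax\otimes\xi_ax$. Then $\langle Kz,z\rangle=\max_{|\xi|=1}\langle\xi x,z\rangle^2$, so $0\le K\le I$. Thus $c_G\le\tr K\le\operatorname{rank}K=\dim Gx$. For an admissible triple,
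\[|A|^2\ge\tr(AKA)=\sum_a|\xi_av|^2\ge c_G|v|^2.\]

(ii) Write $x=(x_1,\dots,x_r)$, $v=(y_1x_1,\dots,y_rx_r)$ and $p_i=|x_i|^2$. The matrix $A$ acts as multiplication by $y_i$ on the orthogonal complement of $x_i$ in $\R^{h_i}$. Hence $|A|^2\ge j\sum y_i^2$. Moreover $v_r=\sum p_iy_i$, $|v|^2=\sum p_iy_i^2$ and $(1-p_i)^2\ge\sum_{l\ne i}p_l^2$. Therefore
\begin{align*}
\sum_iy_i^2-2|v|^2+v_r^2&=\sum_i(1-p_i)^2y_i^2+2\sum_{i<l}p_ip_ly_iy_l\\
&\ge\sum_{i<l}(p_ly_i+p_iy_l)^2\ge0.
\end{align*}

(iii) Take as orthonormal basis the matrices $E_{il}-E_{li}$, $i<l$. The sum of their squares is $-(h-1)I$. With $K$ as above, $\tr\big((I-K)A(I-K)A\big)\ge0$. Hence
\[|A|^2\ge2\tr(AKA)-\tr(KAKA)=2(h-1)|v|^2-\sum_{a,b}\langle\xi_av,\xi_bx\rangle^2.\]
The condition $v\perp\lie x$ says that the $h\times h$ matrix $xv^T$ is symmetric. After a rotation it is diagonal. Its entries $c_i$ are the scalar products of the rows of $x$ and $v$, so $\sum c_i=v_r$ and $\sum|c_i|\le|v|$. Separating the positive and the negative entries gives
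\[\sum c_i^2\le\tfrac12\big(v_r^2+|v|^2\big)=v_r^2+\tfrac12|v^\perp|^2.\]
Since $\langle\xi_av,\xi_bx\rangle=\tr(\xi_a^T\xi_b\,xv^T)$ vanishes for $a\ne b$, we find
\begin{align*}
\sum_{a,b}\langle\xi_av,\xi_bx\rangle^2&=\sum_{i<l}(c_i+c_l)^2=(h-2)\sum c_i^2+v_r^2\\
&\le(h-1)\big(v_r^2+\tfrac12|v^\perp|^2\big).
\end{align*}
The conclusion follows.
\end{proof}

Type (C) can be reduced to a product of two orthogonal groups. Let $\theta\in[0,\pi/g]$ be the distance in $S^{N-1}$ from the orbit of codimension $m_2+1$. By \cite{Mu,CR}, the orbits are the level sets of $\theta$, we have $P=|x|^g\cos g\theta$, and
\[\Delta_{S^{N-1}}\theta=\frac g2\Big(m_2\cot\frac{g\theta}2-m_1\tan\frac{g\theta}2\Big).\]
On invariant functions, with $\tilde\theta=g\theta/2$ and $\tilde\beta=2\beta/g$, formula \eqref{L} becomes
\begin{equation}\label{red}
L=\partial_t^2+\frac kt\,\partial_t+\frac1{\tilde\beta^2t^2}\Big(\partial_{\tilde\theta}^2+(m_2\cot\tilde\theta-m_1\tan\tilde\theta)\partial_{\tilde\theta}\Big),
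\end{equation}
and $k=1+(m_1+m_2)/\tilde\beta$. This is exactly the operator $L$ for the group $\tilde G=SO(m_1+1)\times SO(m_2+1)$ in $\R^{m_1+m_2+2}$, with exponent $\tilde\alpha=2\tilde\beta-2>-2$.

Thus continuous invariant solutions of the two problems, on the principal orbits, correspond to each other, and \eqref{H} is preserved. The value $\alpha^*$ corresponds to the value $2m_1/m_2$ attached to $\tilde G$, and $\alpha=2(g-1)$ corresponds to $\tilde\alpha=2$. When the exponent is nonnegative, such solutions are classical everywhere, because closed sets of zero capacity are removable for bounded solutions.

\section{Proof of the symmetry result}\label{s4}

\begin{proposition}\label{p:sym}
Let $G$ be connected with $j\ge1$, let $-2<\alpha<2$, and assume \eqref{CD} for all admissible triples. Let $u\in C(\overline B_R)\cap C^2(B_R\cap\Omega)$ be $G$-invariant and positive in $B_R$. Suppose that it solves the equation in $B_R\cap\Omega$ and satisfies the boundary conditions, including \eqref{H} if $R=\infty$. Then $u$ is radial.
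\end{proposition}

We keep these assumptions until the proposition is proved. Let $T=R^\beta/\beta$, and let $C_0>0$ be a Lipschitz constant for $F$ on $[0,\max u]$. For $x,y\in\overline B_R$ put $t=t(x)$, $s=t(y)$ and $\varrho=t^2/2$, and define
\[d=\sqrt{t^2+s^2-2ts\cos\beta\omega(x,y)},\qquad q=\varrho(y)-\varrho(x),\qquad\Lambda=\frac qd .\]
The function $d$ is continuous and vanishes only when $Gx=Gy$. By \eqref{diam} we have $\beta\omega<\pi$. So $d$ is the distance of the cone $M$, and it is realized by a geodesic of $M$, namely a segment in the flat sector over a minimizing geodesic of $\Sigma$. Also
\begin{equation}\label{strict}
|s-t|\le d\le s+t,\qquad\hbox{and }\ d<s+t\ \hbox{ if }ts>0.
\end{equation}
For $\lambda>0$ consider the closed set
\[\cS_\lambda=\{(x,y)\in\overline B_R\times\overline B_R:\ q\ge\lambda d\}.\]
On $\cS_\lambda$ we have $t\le s$, and $q>0$ if and only if $d>0$. We say that $u$ is \emph{$\lambda$-monotone} if $u(y)\le u(x)$ on $\cS_\lambda$. In Euclidean space, $\Lambda$ is the distance from the origin of the hyperplane which reflects $x$ onto $y$. So this notion corresponds to moving planes in all directions at once.

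For a $C^2$ function $\Psi=\Psi(\varrho(x),\varrho(y))$ and $d>0$ define
\[\cL\Psi=t^2\Psi_{11}+(t^2+s^2-4\Lambda^2)\Psi_{12}+s^2\Psi_{22}+(k+1)(\Psi_1+\Psi_2).\]

\begin{lemma}\label{l:two}
Let $S\le T$ be finite and let $H=u(y)-u(x)+\Psi$. Suppose that the maximum of $H$ on $\cS_\lambda\cap\{s\le S\}$ is attained only at pairs with $q>0$ and $s<S$. Then at one of these pairs
\begin{equation}\label{two}
\cL\Psi\le F(u(y))-F(u(x)).
\end{equation}
\end{lemma}

\begin{proof}
We first remove the constraint and the set $Z$. By Evans' theorem \cite[Chapter III]{La}, the compact set $Z\cap\{t\le S\}$, which has zero capacity, carries a positive measure whose Newtonian potential $E$ is $+\infty$ at each of its points. The function $E$ is lower semicontinuous, nonnegative, and harmonic elsewhere. Averaging the measure, we may take $E$ invariant.

Let $\mathcal A$ be the set of maximum pairs. Choose a compact neighbourhood $\mathcal K$ of $\mathcal A$ in $\R^N\times\R^N$ on which $q>0$ and $s<S$. On $\mathcal K$ consider
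\[H_\e=H-\e^{-1}(\lambda-\Lambda)_+^3,\qquad H_{\e,\eta}=H_\e-\eta\big(E(x)+E(y)\big).\]
As $\e\to0$, the maximum points of $H_\e$ accumulate only on $\mathcal A$. So they are interior to $\mathcal K$ for small $\e$. The maximum points of $H_{\e,\eta}$ lie in $\Omega\times\Omega$. Since $\Omega$ is dense, they accumulate only on those of $H_\e$ as $\eta\to0$. Both sides of \eqref{two} are continuous on $\mathcal K$. It is therefore enough to prove \eqref{two} at a local maximum $(x,y)\in M\times M$ of $H_{\e,\eta}$.

Let $c:[0,d]\to M$ be a unit speed minimizing geodesic from $x$ to $y$. Let $e_1=c',e_2,\dots,e_\nu$ be a parallel orthonormal frame along it. This frame defines normal coordinates $X$ at $x$ and $Y$ at $y$. Put
\[\partial_1=\partial_{X_1}-\partial_{Y_1},\qquad\partial_i=\partial_{X_i}+\partial_{Y_i}\quad(i\ge2),\]
\[\cM=\sum_i\partial_i^2+\nabla f_M(x)\cdot\nabla_X+\nabla f_M(y)\cdot\nabla_Y .\]
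All derivatives are evaluated at $X=Y=0$. On functions of $x$ alone, or of $y$ alone, $\cM$ acts as $L$. Also $\cM\Phi\le0$ at a local maximum of a $C^2$ function $\Phi$.

On the cone $M$ the Hessian of $\varrho$ is the metric. Hence $\nabla\varrho\cdot e_i$ is constant along $c$ for $i\ge2$, while $\nabla\varrho\cdot e_1$ is an affine function with slope $1$ and mean $q/d=\Lambda$. Since also $L\varrho=k+1$, we get
\begin{equation}\label{dq}
\partial_1q=-2\Lambda,\qquad\partial_iq=0\quad(i\ge2),\qquad\cM q=0.
\end{equation}
The sums of the squares of the derivatives $\partial_i$ of $\varrho(x)$, $\varrho(y)$ and $q$ are therefore $t^2$, $s^2$ and $4\Lambda^2$. By the chain rule, $\cM\Psi=\cL\Psi$.

Let $D(X,Y)$ be the length of the curve
\[\tau\mapsto\exp_{c(\tau)}\sum_i\Big(\Big(1-\frac\tau d\Big)X_i+\frac\tau d\,Y_i\Big)e_i(\tau),\qquad0\le\tau\le d.\]
The function $D$ is smooth near the origin. It bounds the distance of the endpoints from above, with equality at the origin. The first and second variation formulas give $\nabla_XD=-e_1$, $\nabla_YD=e_1$, $\partial_1^2D=0$ and $\sum_{i\ge2}\partial_i^2D=-\int_0^d\Ric_M(c',c')$. By Lemma \ref{l:curv},
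\[\cM D=-\int_0^d(\Ric_M-\nabla^2f_M)(c',c')\,d\tau\le0.\]

Put $\tilde\Lambda=q/D$. From \eqref{dq} we see that $\partial_i\tilde\Lambda=0$ for every $i$. Applying $\cM$ to $q=\tilde\Lambda D$ gives $0=d\,\cM\tilde\Lambda+\Lambda\,\cM D$. So $\cM\tilde\Lambda\ge0$, and consequently $\cM\big[-(\lambda-\tilde\Lambda)_+^3\big]\ge0$.

We have $\tilde\Lambda\le\Lambda$, with equality at $(x,y)$. Thus $H_{\e,\eta}$ still has a local maximum there after $\Lambda$ is replaced by $\tilde\Lambda$. Applying $\cM$ and using $LE=0$, we obtain $Lu(y)-Lu(x)+\cL\Psi\le0$. This is \eqref{two}.
\end{proof}

The next lemma plays the role of the strong maximum principle.

\begin{lemma}\label{l:strong}
If $u$ is $\lambda$-monotone, then $u(y)<u(x)$ on $\cS_\lambda\cap\{q>0\}$.
\end{lemma}

\begin{proof}
Take a pair $(x_0,y_0)$ in this set, with radii $t_0<s_0$. We may assume $s_0<T$. Fix $t_1\in(t_0,s_0)$ and a finite $S\in(s_0,T]$ such that
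\[\max_{t=S}u<\min_{t\le t_1}u.\]
Let $\varphi(\tau)=\tau+\delta+b\,(\tau-t_0^2/2)_+^3$. Choose $\delta>0$ small and $b$ large, so that $\varphi(t_0^2/2)<s_0^2/2$ and $\varphi(t_1^2/2)>S^2/2$. Put $\zeta=\varrho(y)-\varphi(\varrho(x))$. On the compact set
\[Q=\cS_\lambda\cap\{s\le S,\ \zeta\ge0\}\]
we have $q\ge\delta$ and $t<t_1$. For $a>0$,
\[\cL e^{a\zeta}=\big(a^2\Gamma+a\,\cL\zeta\big)e^{a\zeta},\qquad\Gamma=(s-\varphi't)^2+\varphi'\big(4\Lambda^2-(s-t)^2\big).\]
Since $2\Lambda=(s-t)(s+t)/d$, by \eqref{strict} the second term of $\Gamma$ is nonnegative, and it is positive if $t>0$. The first term is positive if $t=0$. Hence $\Gamma$ has a positive minimum on $Q$, while $\cL\zeta$ is bounded there. Fix $a$ so large that $\cL e^{a\zeta}>C_0e^{a\zeta}$ on $Q$.

Let $\Psi=\e(e^{a\zeta}-1)$ and $H=u(y)-u(x)+\Psi$. On $\cS_\lambda$ we have $H\le0$ where $\zeta\le0$. For small $\e>0$ we also have $H\le0$ where $s=S$, by the choice of $S$.

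Suppose that $H$ has a positive maximum on $\cS_\lambda\cap\{s\le S\}$. Then every maximum pair lies in $Q\cap\{s<S\}$ and satisfies $0\le u(x)-u(y)<\Psi$. Lemma \ref{l:two} gives a pair with $\cL\Psi\le C_0\Psi$, against the choice of $a$. So $H\le0$, and $u(x_0)-u(y_0)\ge\Psi>0$.
\end{proof}

We now deal with the pairs near the diagonal and near infinity. By \eqref{H}, if $T=\infty$ there are $C_1,\e_1>0$ such that, for large $s$,
\[F(b)-F(a)\le C_1s^{-2-\e_1}(b-a)\qquad\hbox{if }0\le a\le b\le u(y).\]
Fix $\sigma>0$ with $2\sigma<k-1$, and with $2\sigma<\e_1$ if $T=\infty$. Put $c_\sigma=\sigma(k-1-2\sigma)>0$. Then
\[L(1+\varrho)^{-\sigma}\le-c_\sigma(1+\varrho)^{-\sigma-1}.\]
If $T<\infty$, let $S_0=T$. Otherwise choose $S_0$ so large that, for $s\ge S_0$, the above bound for $F$ holds and $3C_1s^{-2-\e_1}<c_\sigma(1+s^2/2)^{-\sigma-1}$.

\begin{lemma}\label{l:narrow}
Let $0<\delta\le\lambda/\sqrt{3C_0}$. If $u(y)\le u(x)$ on $\cS_\lambda\cap\{q\ge\delta,\ s\le S_0\}$, then $u$ is $\lambda$-monotone.
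\end{lemma}

\begin{proof}
The function $\chi=2-e^{-q/\delta}+(1+\varrho(y))^{-\sigma}$ takes values in $[1,3]$ on $\cS_\lambda$. Suppose that
\[\kappa=\sup_{\cS_\lambda}\frac{u(y)-u(x)}\chi>0.\]
Since $u$ vanishes on $\partial B_R$, or at infinity, the supremum is attained. The maximum pairs form a compact set on which $q>0$ and $s<T$. Lemma \ref{l:two}, with $\Psi=-\kappa\chi$, gives one of them at which
\[F(u(y))-F(u(x))\ge\kappa\Big(\frac{4\lambda^2}{\delta^2}\,e^{-q/\delta}+c_\sigma(1+\varrho(y))^{-\sigma-1}\Big).\]
At this pair $0<u(y)-u(x)\le3\kappa$. The choice of $S_0$ excludes $s>S_0$. So $q<\delta$, by assumption. But then $3C_0\ge4\lambda^2/(e\delta^2)\ge12C_0/e$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sym}]
By \eqref{strict}, $\Lambda\le(s+t)/2<s$ whenever $q>0$. For $\lambda\ge S_0$ the assumption of Lemma \ref{l:narrow} is thus void, and $u$ is $\lambda$-monotone. Let $\lambda_0$ be the infimum of the values of $\lambda$ with this property, and suppose that $\lambda_0>0$. The sets $\cS_\lambda$ shrink as $\lambda$ grows, so $u$ is $\lambda$-monotone for all $\lambda>\lambda_0$.

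A pair with $\Lambda=\lambda_0$ and $s<T$ is the limit of its dilations, which have $\Lambda>\lambda_0$. If $s=T$, then $u(y)=0$. Hence $u$ is $\lambda_0$-monotone.

Put $\delta=\lambda_0/(2\sqrt{3C_0})$. By Lemma \ref{l:strong}, $u(y)<u(x)$ on the compact set $\cS_{\lambda_0}\cap\{q\ge\delta,\ s\le S_0\}$. By compactness the same holds with $\lambda_0$ replaced by some $\lambda\in(\lambda_0/2,\lambda_0)$. Lemma \ref{l:narrow} shows that $u$ is $\lambda$-monotone, a contradiction.

Therefore $\lambda_0=0$, that is $u(y)\le u(x)$ whenever $|x|<|y|$. By continuity $u$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}(i)]
We may replace $G$ by its identity component. We have $\alpha<2$, because $c_G\le j\le N-3$. Moreover $\mu\le\mu\beta=(N-2)\alpha/2\le c_G$. So \eqref{CD} follows from Lemma \ref{l:alg}(i), and Proposition \ref{p:sym} applies.
\end{proof}

\begin{proof}[Proof of rigidity in Theorem \ref{t:main}(i)]
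Let $\alpha\le\alpha^*$, with strict inequality if $G$ is balanced. By \eqref{equiv}, $\mu\le j$.

For type (A) we have $N\ge2h_1$, with equality only in the balanced case. Hence \eqref{equiv} gives $\beta<2$, and \eqref{CD} follows from Lemma \ref{l:alg}(ii). If $-2<\alpha\le0$, then $\mu\le0$ and \eqref{CD} is trivial, so Proposition \ref{p:sym} applies in this range too.

For type (B), $N\ge3h$ gives $\beta<3/2$, and we use Lemma \ref{l:alg}(iii). Type (C) reduces to type (A) by \eqref{red}.
\end{proof}

\section{Nonradial solutions}\label{s5}

\begin{proof}[Proof of Theorem \ref{t:all}(ii)]
Minimize
\[J(u)=\frac{\int|\nabla u|^2+|x|^\alpha u^2}{\big(\int|x|^\alpha|u|^{p+1}\big)^{2/(p+1)}}\]
among the nonzero $G$-invariant functions of $H^1_0(B_R)$. Since $p$ is subcritical, the minimum is attained by a positive function, and a multiple of it solves \eqref{P}.

Radial functions satisfy $\big(\int|x|^\alpha|u|^{p_\alpha+1}\big)^{2/(p_\alpha+1)}\le C\int|\nabla u|^2$, with $C$ independent of $R$; see \cite[Appendix]{AG}. By interpolation, $J\ge c_0>0$ on radial functions, for every $R$.

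Let $\mathcal O\subset S^{N-1}$ be an orbit of dimension $j$. For large $\rho$ consider the invariant function
\[u(x)=\big(1-\rho^{\alpha/2}\operatorname{dist}(x,\rho\mathcal O)\big)_+.\]
Its support has volume of order $\rho^{j-\alpha(N-j)/2}$. So each of the integrals in $J$ is of order $\rho^{j-\alpha(N-2-j)/2}$, which tends to $0$ because $\alpha>\alpha^*$. As $p>1$, we get $J(u)<c_0$ for some $\rho$. For $R>\rho+1$ the minimizer is not radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
(i) By \eqref{red} we may assume that $\alpha=2$ and $G=SO(h)\times SO(N-h)$, with $h\ne N/2$. By \eqref{F0}, comparison and gradient estimates, $u$ and $\nabla u$ decay exponentially.

Let $A$ be the diagonal matrix equal to $N-h$ on $\R^h$ and to $-h$ on $\R^{N-h}$. Multiply the equation by $Y\cdot\nabla u$, where $Y=Ax/|x|^2$. Since $\tr A=0$, the field $|x|^2Y$ is divergence free, so the right-hand side integrates to zero. The boundary terms on $\partial B_r$ are $O(r^{N-2})$ as $r\to0$. Thus
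\[\int_{\R^N}\Big(DY(\nabla u,\nabla u)-\frac12|\nabla u|^2\operatorname{div}Y\Big)dx=0.\]
Write $e=x/|x|$ and $\nabla u=u_re+z$ with $z\perp e$. All the terms containing $u_r$ cancel, and the integrand equals
\[|x|^{-2}\big(Az\cdot z+(Ae\cdot e)|z|^2\big).\]
By invariance, $e$ and $z$ lie in the plane spanned by the two components of $x$. The trace of $A$ on this plane is $N-2h$. Hence $(N-2h)\int|x|^{-2}|z|^2=0$, and $u$ is radial.

(ii) Let $m_1=m_2=m$ and $\vartheta=g\theta\in[0,\pi]$. Now $\tilde\beta=2$, and \eqref{red} reads
\[L=\partial_t^2+\frac{m+1}t\,\partial_t+\frac1{t^2}\big(\partial_\vartheta^2+m\cot\vartheta\,\partial_\vartheta\big).\]
This is the Laplacian on axially symmetric functions of $z\in\R^{m+2}$, where $|z|=t$ and $z_1=t\cos\vartheta=P(x)/g$. The axis has zero capacity. So an invariant solution gives a positive solution of $-\Delta U=F(U)$ in $\R^{m+2}$ which vanishes at infinity. By \cite{LN}, $U$ is radial and decreasing about some point. This point lies on the axis, say at $z_1=\tau/g$, which gives \eqref{vert}. The converse is contained in Proposition \ref{p:bern}.
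\end{proof}

Theorem \ref{t:first}(ii), applied to $F(u)=u^p-u$ with $p$ close to $1$, shows that a balanced group is not rigid at $\alpha^*$. Together with Theorem \ref{t:all}(ii), this completes the proof of Theorem \ref{t:main}(i).

It remains to prove Theorem \ref{t:main}(ii). Unbalanced groups of types (A) and (B) are contained in $O(h)\times O(N-h)$ with $h=j+1<N/2$. For type (C) we use \eqref{red}, which preserves the number $N-j=m_2+2$. So we may assume
\[G=O(h)\times O(N-h),\qquad2\le h<\frac N2,\qquad n=N-h+1,\qquad\alpha^*=\frac{2(h-1)}{n-2}.\]
We use a Lyapunov--Schmidt reduction around a large sphere, in the spirit of \cite{AMN}. At $\alpha^*$ the leading term of the reduced equation vanishes. The symmetry theorem will replace the computation of the next term.

Let $\alpha\in I=[\alpha^*/2,2]$ and $m_0=-F'(0)$, and extend $F$ by $F(u)=-m_0u$ for $u<0$. For large $\rho$ put $w=(|x|/\rho)^\alpha$. If $\Delta v+wF(v)=0$, then $u(x)=v(\rho^{\alpha/(2+\alpha)}x)$ solves the equation in \eqref{P}.

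For $x=(x',x'')\in\R^h\times\R^{N-h}$ we regard invariant functions as functions of $z=(|x'|-\rho,x'')\in\R^n$. Then
\begin{equation}\label{z}
\Delta_x=\Delta_z+\frac{h-1}{\rho+z_1}\,\partial_1,\qquad w=1+\frac{\alpha z_1}\rho+O\Big(\frac{|z|^2}{\rho^2}\Big)\quad\hbox{for }|z|\le\frac\rho2.
\end{equation}
Let $U_\rho=\eta(|z|/\rho)U(z)$, where the smooth cutoff $\eta$ equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Fix $\zeta\in C_c^\infty(\R^n)$, radial in $x''$, with $\int\zeta\,\partial_1U\,dz=1$. Let $\mathcal X$ be the space of bounded continuous $G$-invariant functions, with the supremum norm. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:lin}
There are $\rho_0,C>0$ with the following property. For $\rho\ge\rho_0$, $\alpha\in I$ and $\psi\in\mathcal X$, the problem
\begin{equation}\label{lin}
\Delta\phi+wF'(U_\rho)\phi=w(\psi+c\zeta),\qquad\int\phi\,\zeta\,dz=0,
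\end{equation}
has a unique solution $(\phi,c)\in\mathcal X\times\R$, and $\|\phi\|+|c|\le C\|\psi\|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
We look for $v=U_\rho+\phi$ such that $\Delta v+wF(v)=cw\zeta$. This is \eqref{lin} with $\psi=-\mathcal E-\mathcal N(\phi)$, where
\[\mathcal E=w^{-1}\Delta U_\rho+F(U_\rho),\qquad\mathcal N(\phi)=F(U_\rho+\phi)-F(U_\rho)-F'(U_\rho)\phi.\]
The functions $U$ and $\nabla U$ decay exponentially. By \eqref{z} we have $\|\mathcal E\|\le C/\rho$ and, as $\rho\to\infty$,
\[\rho\,\mathcal E\to(h-1)\partial_1U+\alpha z_1F(U)\qquad\hbox{locally uniformly in }z.\]
Since $F\in C^1$, the Lipschitz constant of $\mathcal N$ on a ball $\|\phi\|\le C'/\rho$ tends to $0$. Fix $C'$ large and increase $\rho_0$. The contraction principle gives a unique solution in this ball, with a constant $c=c(\rho,\alpha)=O(1/\rho)$. By uniqueness and local elliptic estimates, $c$ is continuous in $(\rho,\alpha)$.

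Fix $\alpha$ and let $\rho\to\infty$. Along subsequences, $(\rho\phi,\rho c)$ converges locally to a bounded solution $(\phi_0,c_0)$ of
\[\Delta\phi_0+F'(U)\phi_0=-(h-1)\partial_1U-\alpha z_1F(U)+c_0\zeta\qquad\hbox{in }\R^n.\]
We test this equation with $\partial_1U$. Since $U$ is radial,
\[\int z_1F(U)\,\partial_1U=\int(\partial_1U)^2-\frac12\int|\nabla U|^2=-\frac{n-2}2\int(\partial_1U)^2.\]
It follows that
\begin{equation}\label{c}
\lim_{\rho\to\infty}\rho\,c(\rho,\alpha)=\frac{n-2}2\,(\alpha^*-\alpha)\int_{\R^n}(\partial_1U)^2.
\end{equation}

Suppose that $c(\rho,\alpha)=0$. On $\{v<0\}$ we have $\Delta v=m_0wv$, so this set is empty by the comparison principle \eqref{MP} of the Appendix. Then $v>0$ by the strong maximum principle. For large $|x|$ we have $v\le C'/\rho$, hence $\Delta v\ge\frac12m_0wv$, and \eqref{MP} gives $v\le C|x|^{2-N}$. On the sphere $|x|=\rho$, the function $v$ is close to $U(0)$ where $x''=0$, and close to $0$ where $x'=0$. So every zero of $c$ gives a nonradial invariant solution of \eqref{P} in $\R^N$.

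By part (i) of the theorem, $c$ has no zeros with $\alpha\le\alpha^*$. By \eqref{c} there is $\rho_1\ge\rho_0$ with $c(\rho_1,\alpha^*/2)>0$. Therefore $c(\rho_1,\alpha^*)>0$, and so $c(\rho_1,\alpha)>0$ on some interval $(\alpha^*,\alpha^*+\delta)$. For each $\alpha$ in this interval, \eqref{c} shows that $c(\rho,\alpha)<0$ for large $\rho$. Hence $c(\cdot,\alpha)$ has a zero.
\end{proof}

\section{Appendix}

We begin with a comparison principle for bounded continuous functions. Let $\mathcal D\subset\R^N$ be open, and let $a\ge m_0/2$ be bounded. Then
\begin{equation}\label{MP}
\Delta\phi\ge aw\phi\ \hbox{ in }\mathcal D,\quad\phi\le0\ \hbox{ on }\partial\mathcal D\qquad\Longrightarrow\qquad\phi\le0\ \hbox{ in }\mathcal D.
\end{equation}
Indeed, for large $K$ the function $b=K+|x|^{2+\alpha}$ satisfies $\Delta b\le\frac12m_0wb$. It suffices to apply the weak maximum principle to $\phi-\e b$ and let $\e\to0$.

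\begin{proof}[Proof of Lemma \ref{l:lin}]
Suppose that the estimate fails. Then there are solutions with $\rho_i\to\infty$, $\alpha_i\in I$, $\|\phi_i\|+|c_i|=1$ and $\|\psi_i\|\to0$. By \eqref{z} and elliptic estimates, a subsequence converges locally in $z$ to a bounded solution of
\[\Delta\phi+F'(U)\phi=c\zeta\quad\hbox{in }\R^n,\qquad\int\phi\,\zeta=0,\]
which is radial in $x''$. Testing with $\partial_1U$ gives $c=0$. By nondegeneracy $\phi$ is a multiple of $\partial_1U$, and the constraint gives $\phi=0$.

Fix $r_0$ such that $F'(U_\rho)\le-m_0/2$ outside $\{|z|\le r_0\}$. Comparing with constants by \eqref{MP}, we get
\[\|\phi_i\|\le\max_{|z|\le r_0}|\phi_i|+\frac2{m_0}\|\psi_i+c_i\zeta\|\to0,\]
a contradiction. This proves the estimate, and hence uniqueness.

For existence, let $\mathcal T\psi$ be the bounded solution of $-\Delta\phi+m_0w\phi=w\psi$. It is obtained by exhaustion with balls, it is unique by \eqref{MP}, and $\|\mathcal T\psi\|\le\|\psi\|/m_0$. If $\psi$ has compact support, $|\mathcal T\psi|$ is bounded by the Newtonian potential of $w|\psi|$. The function $F'(U_\rho)+m_0$ has compact support. So $\phi\mapsto\mathcal T\big((F'(U_\rho)+m_0)\phi\big)$ is compact on $\mathcal X$. Problem \eqref{lin} reads
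\[\phi-\mathcal T\big((F'(U_\rho)+m_0)\phi-c\zeta\big)=-\mathcal T\psi,\qquad\int\phi\,\zeta\,dz=0.\]
The left-hand sides define a Fredholm operator of index zero on $\mathcal X\times\R$. It is injective, and therefore surjective.
\end{proof}

\end{document}
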